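# Classification of the equivariant compactifications of a building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the Bruhat–Tits building of a semisimple group $G$ over a non-Archimedean local field. Werner constructed a finite family of $G$-equivariant compactifications of $X$, and Charignon constructed one for every Weyl-invariant fan. We determine all $G$-equivariant compactifications of $X$. Each is determined by the closure of one apartment. An equivariant compactification of the apartment occurs if and only if every point that is a limit from both sides of a wall is fixed by the reflection in that wall. We also compute the stabilizers and prove the mixed Bruhat decomposition in every equivariant compactification. The classification extends to thick locally finite buildings of arbitrary Coxeter type.

## 1. Introduction

A *compactification* of a locally compact Hausdorff space $Y$ is a compact Hausdorff space containing $Y$ as a dense subspace. We write $\overline Y\ge \overline Y'$ if the identity of $Y$ extends to a continuous map $\overline Y\to\overline Y'$. Two compactifications are identified if each dominates the other. If a topological group $H$ acts on $Y$, an *$H$-compactification* is one to which the action extends as a jointly continuous action.

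Let $\mathbf G$ be a connected semisimple group over a non-Archimedean local field $K$, and put $G=\mathbf G(K)$. Let $X$ be its building, $A$ the apartment of a maximal split torus, and $N\subset G$ the normalizer of that torus.

### 1.1. Previous results

- Landvogt [La] constructed the polyhedral compactification of $X$. Werner [We] attached a $G$-compactification to each faithful geometrically irreducible representation. She showed that it depends only on the face containing the highest weight, so her family is finite.
- Rémy, Thuillier and Werner [RTW] realized this family in Berkovich spaces. They described its strata and stabilizers and proved its mixed Bruhat decomposition.
- Charignon [Ch] constructed a compactification for every Weyl-invariant complete fan and every locally finite affine building. He also proved a uniqueness statement for these compactifications when the building comes from a group with a root datum. This is the most general extension of Werner's construction known to me.
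- Other particular compactifications include the group-theoretic one [GR], the combinatorial one for buildings of any type [CL], and the Martin compactifications [RT]. For horofunction compactifications defined by polyhedral norms, see [CKS] and the thesis of Brill discussed there.

Each of these works treats a family specified in advance. To my knowledge, it was not known which compactifications of $A$ occur, nor whether an arbitrary $G$-compactification is determined by the closure of $A$.

### 1.2. The main theorem

Consider the following *folding condition* on an $N$-compactification $\overline A$ of $A$.

> **(F)** If a point of $\overline A$ lies in the closures of both half-apartments bounded by a wall, then it is fixed by the reflection in that wall.

The fixed point set in $A$ of a nontrivial element $u$ of a root group is a half-apartment $\alpha_u$. For $x\in\overline A$, let $U_x$ be the group generated by those $u$ for which $x$ lies in the closure of $\alpha_u$. Let $N_x$ be the stabilizer of $x$ in $N$. It normalizes $U_x$, and we put $P_x=N_xU_x$.

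**Theorem A.** *Taking the closure of $A$ is an isomorphism of ordered sets*
$$\{G\text{-compactifications of }X\}\ \xrightarrow{\ \sim\ }\ \{N\text{-compactifications of }A\text{ satisfying (F)}\}.$$
*Moreover, let $\overline X$ be any $G$-compactification and let $\overline A$ be the closure of $A$ in it.*

*(a) The stabilizer of $x\in\overline A$ in $G$ is $P_x$.*

*(b) $G=U_yNU_x$ for all $x,y\in\overline A$.*

*(c) $\overline X$ is the topological quotient of $G\times\overline A$ by the following relation: $(g,x)\sim(h,y)$ if there is $n\in N$ with $nx=y$ and $g^{-1}hn\in P_x$.*

Thus the gluing formula of [We, Definition 4.1] produces every equivariant compactification. No metrizability or polyhedral structure is assumed. Section 5 recovers Werner's compactifications and gives further examples.

### 1.3. Buildings of arbitrary type

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\Delta$ be a thick locally finite building of this type, viewed as a set of chambers with Weyl distance $\delta$.

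Fix a nonempty compact Hausdorff space $Z$ with closed subsets $Z_s$ ($s\in S$) such that each group $W_z=\langle s: z\in Z_s\rangle$ is finite. Put
$$X=(\Delta\times Z)/\!\sim,\qquad (c,z)\sim(d,z)\iff\delta(c,d)\in W_z .$$
Define $A=(W\times Z)/\!\sim$ in the same way, with $\delta(v,w)=v^{-1}w$. The quotient maps are closed with finite fibres, so $X$ and $A$ are locally compact Hausdorff. Taking for $Z$ a closed alcove gives the usual realization of an affine building. Other choices give the Davis realization, or the discrete set of chambers.

A *chart* is a map $f:W\to\Delta$ with $\delta(f(v),f(w))=v^{-1}w$ for all $v,w$. It induces an embedding $f:A\to X$, whose image is an *apartment*. Give the set $\mathcal F$ of charts the topology of pointwise convergence. The subsets $\mathcal F_c=\{f:f(1)=c\}$ are compact and open.

A compactification $\overline X$ of $X$ is *modelled on* a compactification $\overline A$ of $A$ if evaluation $\mathcal F\times A\to X$ extends to a continuous map
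$$\mathcal F\times\overline A\to\overline X,\qquad (f,x)\mapsto\bar f(x),$$
with every $\bar f$ injective. We call $\overline A$ *foldable* if it is a $W$-compactification satisfying (F).

**Theorem B.**

1. *There is a compactification of $X$ modelled on $\overline A$ if and only if $\overline A$ is foldable.*
2. *This compactification is unique; call it $X(\overline A)$. Moreover, $X(\overline A)\ge X(\overline A')$ if and only if $\overline A\ge\overline A'$.*
3. *Any two points of $X(\overline A)$ lie in the closure of a common apartment.*
4. *Let a $\sigma$-compact locally compact group $H$ act continuously on $\Delta$ by type-preserving automorphisms, transitively on $\mathcal F$. Then the $H$-compactifications of $X$ are exactly the spaces $X(\overline A)$.*

Parts 1–3 need no group action, so they also apply to exotic buildings. The transitivity in part 4 is strong transitivity on the complete apartment system.

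## 2. Sectors

We use standard facts from [AB, Chapters 3 and 5]. A *root* $\alpha\subset W$ is one side of a wall. Its complement is $-\alpha$ and its reflection is $r_\alpha$. Intersections of roots are convex, and a gallery in $W$ is minimal if and only if it crosses no wall twice. If $w\notin\alpha$ and $ws\in\alpha$, then $r_\alpha=wsw^{-1}$ and
$$\alpha=\{v:\ell(v^{-1}ws)<\ell(v^{-1}w)\}.$$
We also use the following.

- **(B1)** Let $d\ne d'$ be $s$-adjacent chambers and let $\delta(c,d)=w$. Then $\delta(c,d')\in\{w,ws\}$, and $\delta(c,d')=ws$ if $\ell(ws)>\ell(w)$. Every panel contains a unique chamber closest to $c$.
- **(B2)** Every $\delta$-preserving map from a subset of $W$ to $\Delta$ extends to a chart [AB, Theorem 5.73].
- **(B3)** Fix $v\in W$. Write $y\le w$ if every wall separating $v$ from $y$ separates $v$ from $w$. Two elements with a common upper bound have a least upper bound [BB, §3.2].

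Following Caprace and Lécureux [CL], embed $W$ in $\{0,1\}^{\{\text{roots}\}}$ by recording which roots contain an element, and let $\overline W$ be the closure. For $\xi\in\overline W$, write $\xi\in\alpha$ if the $\alpha$-coordinate of $\xi$ is $1$.

A *neighbourhood of $\xi$ in $W$* is a finite intersection of roots containing $\xi$. It is nonempty. "For $w$ near $\xi$" means for all $w$ in some such neighbourhood. The *sectors of $\xi$* are the sets
$$Q(v,\xi)=\bigcap\{\alpha: v\in\alpha,\ \xi\in\alpha\}\subset W\qquad(v\in W).$$
The first assertion of the next lemma is the filtering property from [CL]. We include a proof.

**Lemma 2.1.** *Any two sectors of $\xi$ contain a common sector of $\xi$. The intersection of a sector of $\xi$ with a neighbourhood of $\xi$ contains a sector of $\xi$.*

*Proof.* Write $Q(v)=Q(v,\xi)$. If $y\in Q(v)$, then $Q(y)\subset Q(v)$. So for the first assertion it suffices to show that any two sectors meet.

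Let $y,y'\in Q(v)$. Every wall separating $v$ from $y$ or $y'$ separates $v$ from $\xi$. Hence, in the order of (B3), we have $y,y'\le w$ for $w$ near $\xi$. Their least upper bound $y''$ satisfies $y''\le w$ for these $w$. A root containing $y$ but not $y''$ contains none of these $w$, so it does not contain $\xi$. Thus $y''\in Q(y)$, and likewise $y''\in Q(y')$.

It follows that the relation $Q(v)\cap Q(v')\neq\emptyset$ on $W$ is transitive. It holds for adjacent $v,v'$, because the one on the same side of their wall as $\xi$ lies in the sector based at the other. So it holds for all $v,v'$.

A root $\alpha$ containing $\xi$ contains $Q(v)$ for every $v\in\alpha$. The second assertion therefore follows from the first. ∎

**Lemma 2.2.** *Let $f$ be a chart and $c$ a chamber. Put*
$$\theta(w)=\delta(c,f(w))\,w^{-1},\qquad m=\ell(\delta(c,f(1))).$$
*Let $R$ be the finite set of reflections of length at most $2m$. For all $v,w\in W$, the element $\theta(v)^{-1}\theta(w)$ is a product of reflections in $R$ whose walls separate $v$ from $w$.*

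The walls of $R$ divide $W$ into finitely many *cells*. By the lemma, $\theta$ is constant on each cell. In particular, it is constant near each $\xi\in\overline W$.

*Proof.* Move $c$ to $f(1)$ along a minimal gallery. By (B1), each step either leaves $\delta(c,f(w))$ unchanged or multiplies it on the left by an element of $S$. Since $\delta(f(1),f(w))=w$, we get $\ell(\theta(w))\le m$.

Again by (B1), $\theta(ws)$ equals $\theta(w)$ or $\theta(w)\,wsw^{-1}$. In the second case the length bound gives $wsw^{-1}\in R$. Apply this along a minimal gallery from $v$ to $w$. ∎

The next statement is the geometric form of the boundedness of Lusztig's $a$-function. It is due to Lusztig [Lu] for affine $W$, and to Chen and Hu [CH, Theorems 1.4 and 1.5] in general. A proof is given in the appendix.

**Proposition 2.3.** *There is a constant $M=M(W,S)$ with the following property. For every chamber $c$ and every minimal gallery $d_0,\dots,d_n$ in $\Delta$, at most $M$ indices $k$ satisfy $\delta(c,d_k)=\delta(c,d_{k+1})$.*

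We deduce a version, for arbitrary $W$, of the classical fact that two sectors of an affine building have subsectors in a common apartment. For related statements about galleries and sector faces, see [Ch].

**Proposition 2.4.** *Let $f,g$ be charts and let $\xi,\eta\in\overline W$. There are a chart $h$ and an element $t\in W$ such that $h=f$ on a sector of $\xi$ and $h\circ t=g$ on a sector of $\eta$.*

Here $h\circ t$ is the chart $w\mapsto h(tw)$.

*Proof.* Put
$$\theta(v,w)=v\,\delta(f(v),g(w))\,w^{-1}.$$
For fixed $w$, Lemma 2.2 with $c=g(w)$ shows that this is constant for $v$ near $\xi$. Call the constant $\theta(\xi,w)$.

*Step 1: $\theta(\xi,\cdot)$ is constant on some sector of $\eta$.* Otherwise we can choose $b_0,\dots,b_{M+1}$ successively with
$$b_{i+1}\in Q(b_i,\eta),\qquad \theta(\xi,b_{i+1})\ne\theta(\xi,b_i).$$
Join each $b_i$ to $b_{i+1}$ by a minimal gallery. These galleries cross walls only towards the side containing $\eta$. Their concatenation therefore crosses no wall twice, so it is minimal.

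Choose $v$ with $\theta(v,b_i)=\theta(\xi,b_i)$ for all $i$. Each of the $M+1$ pieces contains a step $w,ws$ with $\theta(v,w)\neq\theta(v,ws)$. By (B1), this means $\delta(f(v),g(w))=\delta(f(v),g(ws))$. That contradicts Proposition 2.3.

So $\theta(\xi,\cdot)$ has a constant value $t$ on some $Q(b,\eta)$. Replacing $g,b,\eta$ by $g\circ t^{-1},tb,t\eta$, we may assume $t=1$. Put $Q'=Q(b,\eta)$. By Lemma 2.1, there is a sector $Q\subset Q(b,\xi)$ of $\xi$ on which $\theta(\cdot,b)=1$.

*Step 2: $\theta=1$ on $Q\times Q'$.* We induct on the distance from $b$ to the second variable. The case of $b$ itself holds by the choice of $Q$. Let $w'\in Q'$ be different from $b$. By convexity, $w'=ws$ for some $w\in Q'$ closer to $b$. Let $\alpha$ be the root containing $w'$ but not $w$. Then $b\notin\alpha$.

If $Q\cap\alpha=\emptyset$, then (B1) and the induction hypothesis give $\delta(f(v),g(w'))=v^{-1}w'$ for all $v\in Q$.

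Suppose $Q\cap\alpha\ne\emptyset$. Since $Q\subset Q(b,\xi)$ and $b\notin\alpha$, we have $\xi\in\alpha$. By Lemma 2.1 there is $v'\in Q\cap\alpha$ with $\theta(v',w')=\theta(\xi,w')=1$. By the induction hypothesis and (B2), there is a chart $k$ with $k=f$ on $Q$ and $k(w)=g(w)$.

Both $k(w')$ and $g(w')$ lie in the $s$-panel of $g(w)$, and both are closer to $f(v')$ than $g(w)$ is. By (B1) they are equal. So again $\delta(f(v),g(w'))=v^{-1}w'$ for all $v\in Q$. This completes the induction.

By Step 2, $f|_Q$ and $g|_{Q'}$ together define a $\delta$-preserving map on $Q\cup Q'$. It extends to a chart $h$ by (B2). ∎

## 3. Proof of Theorem B

For $E\subset W$, let $|E|\subset A$ be the image of $E\times Z$, and let $\operatorname{cl}(E)$ be its closure in $\overline A$. Condition (F) says that $r_\alpha$ fixes $\operatorname{cl}(\alpha)\cap\operatorname{cl}(-\alpha)$ pointwise, for every root $\alpha$.

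### 3.1. Necessity of the folding condition

Let $\overline X$ be modelled on $\overline A$, and fix a chart $f$. For $w\in W$, the charts $f$ and $f\circ w$ have the same image. Hence $\bar f^{-1}\circ\overline{f\circ w}$ is a homeomorphism of $\overline A$ extending $w$. So $\overline A$ is a $W$-compactification. By density, $\overline{k\circ w}=\bar k\circ w$ for every chart $k$.

Let $\alpha$ be a root and put $r=r_\alpha$. Choose $v\in\alpha$ adjacent to $v'=rv$. By thickness, the panel containing $f(v)$ and $f(v')$ contains a third chamber $d$. By (B1),
$$\delta(f(w),d)=w^{-1}v'\quad(w\in\alpha),\qquad \delta(f(w),d)=w^{-1}v\quad(w\in-\alpha).$$
The first formula and (B2) give a chart $g$ with $g=f$ on $\alpha$ and $g(v')=d$. The second shows that $g(w)\neq f(w)$ for all $w\in-\alpha$.

Define $h=f$ on $-\alpha$ and $h=g\circ r$ on $\alpha$. Suppose $w\in\alpha$ and $w'=ws\in-\alpha$. Then $h(w)=g(w')$ and $h(w')=f(w')$ are distinct, and both are $s$-adjacent to $f(w)=g(w)$. Hence $h$ maps every minimal gallery to a gallery of the same reduced type. So $h$ is a chart.

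Now let $x\in\operatorname{cl}(\alpha)\cap\operatorname{cl}(-\alpha)$. The point $rx$ also lies in this intersection. We have $f=g$ on $\alpha$, while $g=h\circ r$ and $h=f$ on $-\alpha$. By continuity,
$$\bar f(x)=\bar g(x)=\bar h(rx)=\bar f(rx).$$
Since $\bar f$ is injective, $rx=x$.

### 3.2. Existence

Let $\overline A$ be foldable. For $c\in\Delta$, define
$$\delta_c:X\to A,\qquad \delta_c[d,z]=[\delta(c,d),z].$$
This map is well defined and continuous. It is proper because $\Delta$ is locally finite. Consider
$$j=(\delta_c)_{c\in\Delta}:X\longrightarrow\overline A^{\,\Delta}.$$

The map $j$ is injective, since $[c,z]$ is the only preimage of $[1,z]$ under $\delta_c$. If $j(p_i)\to j(p)$, then properness of one $\delta_c$ shows that the net $p_i$ is eventually in a compact set. On compact sets $j$ is an embedding, so $p_i\to p$. Thus $j$ is an embedding. Let $\overline X$ be the closure of its image.

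Fix a chart $f$ and a chamber $c$, and take $\theta$ and $R$ from Lemma 2.2. For each cell $D$, the map $\delta_c\circ f$ is given on $|D|$ by $x\mapsto\theta(D)x$. This formula defines a continuous map $\operatorname{cl}(D)\to\overline A$.

Suppose $x\in\operatorname{cl}(D)\cap\operatorname{cl}(D')$. By (F), every reflection in $R$ whose wall separates $D$ from $D'$ fixes $x$. Lemma 2.2 then gives $\theta(D)x=\theta(D')x$. The sets $\operatorname{cl}(D)$ form a finite closed cover of $\overline A$. So $\delta_c\circ f$ extends to a continuous map $\overline A\to\overline A$.

For fixed $c$, this extension is a locally constant function of $f$. Indeed, $R$ depends only on $f(1)$, and $\theta$ is then determined by the value of $f$ at one element of each cell.

Consequently $(f,x)\mapsto j(f(x))$ extends to a continuous map $\mathcal F\times\overline A\to\overline A^{\,\Delta}$. By density its image lies in $\overline X$. The coordinate of $\bar f(x)$ at $c=f(1)$ is $x$, so $\bar f$ is injective. Thus $\overline X$ is modelled on $\overline A$. This proves part 1.

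### 3.3. Uniqueness, domination and common apartments

Call $\xi\in\overline W$ a *direction* of $x\in\overline A$ if there is a net $(w_i,z_i)$ with $[w_i,z_i]\to x$ and $w_i\to\xi$. Every point has a direction, because $\overline W$ is compact.

The next lemma does not assume that $x$ lies in the closure of the sector. Its proof uses continuity in the chart variable instead.

**Lemma 3.1.** *Let $\overline X$ be modelled on $\overline A$, and let $\xi$ be a direction of $x\in\overline A$. If two charts $f,h$ agree on a sector of $\xi$, then $\bar f(x)=\bar h(x)$.*

*Proof.* Let $O$ be a closed neighbourhood of $\bar h(x)$. By joint continuity, there are a finite set $V\subset W$ and a neighbourhood $O'$ of $x$ such that $\bar k(O')\subset O$ for every chart $k$ agreeing with $h$ on $V$.

For $v\in V$, the function $w\mapsto\delta(h(v),f(w))w^{-1}$ is constant near $\xi$, by Lemma 2.2. It equals $v^{-1}$ on the given sector, which meets every neighbourhood of $\xi$ by Lemma 2.1. Therefore
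$$\delta(h(v),f(w))=v^{-1}w\qquad\text{for all }v\in V\text{ and all }w\text{ near }\xi.$$

Take a net $x_i=[w_i,z_i]\to x$ with $w_i\to\xi$. For large $i$, (B2) gives a chart $k_i$ with $k_i=h$ on $V$ and $k_i(w_i)=f(w_i)$. Then $f(x_i)=k_i(x_i)\in O$ for large $i$, so $\bar f(x)\in O$. Since $O$ was arbitrary, $\bar f(x)=\bar h(x)$. ∎

Let $\overline X$ be modelled on $\overline A$, and fix a chamber $c$. The map
$$\mathcal F_c\times\overline A\to\overline X \tag{1}$$
has compact domain, and its image contains $X$. It is therefore a surjective quotient map.

Consider two points $\bar f(x)$ and $\bar g(y)$. Choose directions $\xi$ of $x$ and $\eta$ of $y$, and take $h,t$ from Proposition 2.4. By Lemma 3.1,
$$\bar f(x)=\bar h(x),\qquad \bar g(y)=\bar h(ty). \tag{2}$$
Both points lie in the closure of $h(A)$, which proves part 3.

Now let $\overline X'$ be modelled on $\overline A'$, with extended charts $\bar f'$. Suppose $\pi:\overline A\to\overline A'$ is continuous and extends the identity of $A$. Then $\pi$ is $W$-equivariant, and $\xi,\eta$ are directions of $\pi x,\pi y$. So the same $h$ and $t$ satisfy
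$$\bar f'(\pi x)=\bar h'(\pi x),\qquad \bar g'(\pi y)=\bar h'(t\,\pi y).$$
If $\bar f(x)=\bar g(y)$, then (2) and the injectivity of $\bar h$ give $x=ty$. Hence $\bar f'(\pi x)=\bar g'(\pi y)$.

Thus $\bar f(x)\mapsto\bar f'(\pi x)$ is a well-defined map $\overline X\to\overline X'$ extending the identity of $X$. It is continuous because (1) is a quotient map. So $\overline A\ge\overline A'$ implies $\overline X\ge\overline X'$. The converse follows by restricting to the closure of an apartment. The case $\overline A=\overline A'$ gives uniqueness. This proves part 2.

### 3.4. Group actions

Let $H$ be as in part 4. It acts continuously on $\overline A^{\,\Delta}$ by permuting coordinates, and $j$ is equivariant. So every $X(\overline A)$ is an $H$-compactification.

Conversely, let $\overline X$ be an $H$-compactification. Identify $A$ with its image under a chart $f_0$, and let $\overline A$ be its closure. The group $H$ is $\sigma$-compact and locally compact, and it acts continuously and transitively on the locally compact Hausdorff space $\mathcal F$. By the open mapping theorem, the map $g\mapsto gf_0$ is open.

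If $gf_0=g'f_0$, then $g$ and $g'$ agree on $A$, hence on $\overline A$. So the continuous action map $H\times\overline A\to\overline X$ factors through the open surjection $H\times\overline A\to\mathcal F\times\overline A$. The induced map is continuous, extends evaluation, and is injective on each $\{f\}\times\overline A$. Thus $\overline X$ is modelled on $\overline A$, and $\overline X=X(\overline A)$ by parts 1 and 2. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

We use the following standard facts from Bruhat–Tits theory [BT], [Ti, §§1–2].

- $X$ is the realization, with $Z$ a closed alcove, of a thick locally finite building of affine (possibly reducible) type. Chamber stabilizers in $G$ are compact and open.
- The type-preserving subgroup $G^0$ is open and normal, and $G=G^0N$. The group $N\cap G^0$ induces the affine Weyl group $W$ on $A$. Any two chambers lie in $gA$ for some $g\in G^0$.
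- The pointwise stabilizer of a nonempty set $\Omega\subset A$ is $U_\Omega N_\Omega=N_\Omega U_\Omega$. Here $N_\Omega$ is its pointwise stabilizer in $N$, and $U_\Omega$ is generated by the root group elements $u$ with $\Omega\subset\alpha_u$ [BT, I, 7.1.8 and 7.4.4].

Let $f_0$ be a chart with image $A$. The group $G^0$ is transitive on $\mathcal F$. Indeed, a finite subset of $W$ lies in the convex hull of two alcoves taken deep in opposite Weyl chambers. So every chart agrees on any given finite set with some $gf_0$, $g\in G^0$. The orbit $G^0f_0$ is therefore dense. It is closed because chamber stabilizers are compact.

**The classification.** By Theorem B, the $G^0$-compactifications of $X$ correspond, as an ordered set, to the foldable compactifications of $A$. If $X(\overline A)$ is a $G$-compactification, then $\overline A$ is clearly an $N$-compactification.

Conversely, let $\overline A$ be a foldable $N$-compactification, and let $\iota:X\to X(\overline A)$ be the inclusion. For $n\in N$, the embedding $\iota\circ n$ defines another $G^0$-compactification, because $n$ normalizes $G^0$. It induces the same compactification of $A$, because $n$ extends to a homeomorphism of $\overline A$. By Theorem B the two compactifications of $X$ coincide. This means that $n$ extends to a homeomorphism of $X(\overline A)$. So $G=G^0N$ acts on $X(\overline A)$, and the action is continuous because $G^0$ is open.

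**Proof of (b).** Let $\xi,\eta$ be directions of $x,y$, and first let $\gamma\in G^0$. Apply Proposition 2.4 to the chart $f_0$ with $\eta$ and the chart $\gamma f_0$ with $\xi$. Write $h=kf_0$ with $k\in G^0$, and lift $t$ to $n\in N\cap G^0$. We obtain
$$\gamma=k\,n\,k',$$
where $k$ fixes $|Q|$ pointwise for a sector $Q$ of $\eta$, and $k'$ fixes $|Q'|$ pointwise for a sector $Q'$ of $\xi$.

By Lemma 2.1, a root containing $Q$ contains $\eta$, so its closure contains $y$. Hence $U_{|Q|}\subset U_y$, and likewise $U_{|Q'|}\subset U_x$. Therefore $k\in U_yN$ and $k'\in NU_x$, which gives $\gamma\in U_yNU_x$.

A general element of $G$ has the form $\gamma m$ with $\gamma\in G^0$ and $m\in N$. By the case just proved, it lies in $U_yNU_{mx}\,m=U_yNU_x$.

**Proof of (a).** By continuity, $U_x$ fixes $x$. Suppose $\gamma x=y$ with $x,y\in\overline A$. Write $\gamma=unu'$ with $u\in U_y$, $n\in N$ and $u'\in U_x$. Then $nx=y$. For $y=x$ this shows that the stabilizer of $x$ is $U_xN_xU_x=P_x$.

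**Proof of (c).** We have just seen that points of $\overline A$ in the same $G$-orbit are in the same $N$-orbit. Together with (a), this shows that $gx=hy$ if and only if $(g,x)\sim(h,y)$.

The map $G\times\overline A\to\overline X$ is continuous. Let $B$ be the stabilizer of $f_0(1)$ in $G^0$. By (1), the restriction to the compact set $B\times\overline A$ is already surjective. So the map is a quotient map. ∎

## 5. Examples and consequences

We keep the setting of Theorem A and choose an origin in $A$.

### 5.1. Fans

Let $\Sigma$ be a complete fan in $A$, with relatively open cones, invariant under the finite Weyl group. It defines an $N$-compactification
$$\overline A_\Sigma=\bigsqcup_{\sigma\in\Sigma}A/\langle\sigma\rangle;$$
see [We, §2] and [Ch]. A point $x\in A/\langle\sigma\rangle$ has neighbourhoods whose traces on $A$ are the sets $O+\sigma$, where $O$ is any bounded open set meeting the preimage of $x$.

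To verify (F) at $x$, consider a wall $\{a=t\}$, where $a$ is a root of the finite root system. Let $r$ be its reflection. There are three cases.

1. If $a$ is strictly positive or strictly negative on $\sigma$, then some $O+\sigma$ lies strictly on one side of the wall. So $x$ is not in both closures.
2. If $a$ vanishes on $\sigma$, then $x$ lies in both closures only when $a(x)=t$. In that case $rx=x$.
3. If $a$ takes both signs on $\sigma$, then $\sigma$ meets $\ker a$, so it is stable under the linear part of $r$. Hence $a^\vee\in\langle\sigma\rangle$, and $r$ acts trivially on $A/\langle\sigma\rangle$.

So $\overline A_\Sigma$ is foldable. For the fans in [We], Theorem A(c) recovers Werner's spaces and her compactness theorem [We, Theorem 4.3].

### 5.2. Beyond fans

Condition (F) is not automatic. For $\mathrm{SL}_2(K)$, take $A=\mathbb R$ with walls at the integers. The closure of $\mathbb R$ in $(\mathbb R\cup\{\infty\})\times\mathbb R/2\mathbb Z$ is an $N$-compactification. Both half-lines accumulate on the whole boundary circle, and reflections act nontrivially on that circle. So this is not the closure of an apartment in any equivariant compactification of the tree.

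On the other hand, let $\Sigma$ be the fan of Weyl chambers and their faces, and let $\Lambda$ be any Weyl-invariant set of linear forms on $A$. Map $A$ to $\overline A_\Sigma\times(\mathbb R/\mathbb Z)^\Lambda$ by $x\mapsto(x,(\lambda(x))_{\lambda})$. The closure of the image is an $N$-compactification.

It satisfies (F). Case 3 does not occur for this fan. So if a net $x_i$ in $A$ converges to a point lying in both closures, then $a(x_i)\to t$. Hence $rx_i-x_i\to0$, and $r$ fixes all coordinates of the limit. For uncountable $\Lambda$ these compactifications are not metrizable.

The Stone–Čech compactification $\beta A$ also satisfies (F), since the closures of two closed subsets of $A$ meet in the closure of their intersection. Thus $X(\beta A)$ is the largest $G$-compactification of $X$.

### 5.3. Independence of the field

**Corollary 5.1.** *The ordered set of $G$-compactifications of $X$ depends only on $A$, its walls, and the group of affine transformations induced by $N$. In each $G$-compactification $\overline X$, the $G$-orbits correspond bijectively to the $N$-orbits in $\overline A$. Moreover, $\overline X$ is metrizable if and only if $\overline A$ is.*

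*Proof.* The first two assertions follow from Theorem A. The last follows from the embeddings $\overline A\subset\overline X\subset\overline A^{\,\Delta}$, since $\Delta$ is countable. ∎

For example, the ordered set of equivariant compactifications for $\mathrm{SL}_n(K)$ is the same for all non-Archimedean local fields $K$.

### 5.4. Horofunction compactifications

Let $\|\cdot\|$ be any Weyl-invariant norm on $A$. It may be asymmetric and need not be polyhedral. Computing $d(p,q)=\|q-p\|$ in apartments defines a $G$-invariant, possibly asymmetric, geodesic metric on $X$.

Fix $o\in A$ and put $b_q(p)=d(p,q)-d(o,q)$. The closure of $\{b_q:q\in X\}$ under pointwise convergence is the horofunction compactification $\overline X^{\,h}$. It is a $G$-compactification; see [CKS, §4] for the construction in the asymmetric case. Define $\overline A^{\,h}$ in the same way, using functions on the normed space $A$ alone. The corresponding comparison for symmetric spaces is studied in [HSWW].

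**Corollary 5.2.** *For every Weyl-invariant norm, $\overline X^{\,h}=X(\overline A^{\,h})$. In particular, two such norms give the same horofunction compactification of $X$ if and only if they give the same one of $A$.*

*Proof.* By Theorem A, it suffices to identify the closure of $A$ in $\overline X^{\,h}$ with $\overline A^{\,h}$. Restriction of functions maps the former onto the latter. To construct an inverse, we show that for each $p\in X$ the function $q\mapsto b_q(p)$ on $A$ extends continuously to $\overline A^{\,h}$.

Suppose $p',q\in A$ lie on the same side of the wall of a reflection $r$. Then $q-p'$ is a convex combination of $q-rp'$ and $rq-p'$, which have equal norms. So $d(p',q)\le d(rp',q)$. The reverse inequality holds when $q$ is on the other side. Hence a function $b\in\overline A^{\,h}$ lying in the closures of both sides satisfies $b\circ r=b$.

Write $p=[c,z]$ and $p_0=[1,z]\in A$, and apply Lemma 2.2 to $c$ and $f_0$. For a cell $D$ and $q\in|D|$, we have
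$$d(p,q)=d(p_0,\delta_cq)=d(\theta(D)^{-1}p_0,q).$$
So on $\operatorname{cl}(D)$ the required extension is $b\mapsto b(\theta(D)^{-1}p_0)$. By Lemma 2.2 and the preceding paragraph, these finitely many continuous functions agree on overlaps. ∎

## Appendix. Proof of Proposition 2.3

We follow the strategy of Chen and Hu [CH], which builds a family of pairwise crossing walls by induction. Two walls *cross* if all four intersections of their sides are nonempty. By Niblo and Reeves [NR] (see also [CH, Theorem 1.5]), there is a bound $M=M(W,S)$ on the size of a family of pairwise crossing walls.

Identify roots with unit vectors in the geometric representation of $W$, with invariant form $(\,,)$. Fix a linear form $\varphi$ that is positive on the simple roots, and put $\beta(w)=\varphi(w^{-1}\beta)$. Then $w\in\beta$ if and only if $\beta(w)>0$, and
$$\beta(r_\gamma w)=\beta(w)-2(\beta,\gamma)\,\gamma(w). \tag{3}$$

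Put $y_k=\delta(d_0,d_k)$ and $x_k=y_k\,\delta(d_k,c)$. The $y_k$ form a minimal gallery in $W$ starting at $1$. Let $E_k$ be the set of roots containing $1$ and $x_k$ but not $y_k$, ordered by inclusion. Incomparable members of $E_k$ have crossing walls, so antichains in $E_k$ have at most $M$ elements. By minimality of the gallery, no member of $E_k$ contains $y_{k+1}$.

If $\delta(c,d_k)\ne\delta(c,d_{k+1})$, then $x_{k+1}=x_k$ and $E_k\subset E_{k+1}$. So suppose $\delta(c,d_k)=\delta(c,d_{k+1})$. It suffices to show that every antichain $I\subset E_k$ yields an antichain of size $|I|+1$ in $E_{k+1}$.

Let $\gamma$ be the root containing $y_k$ but not $y_{k+1}$. Put $r=r_\gamma$ and $x=x_k$. Then $1\in\gamma$ and $x_{k+1}=rx$. By (B1), $x\notin\gamma$. For $\beta\in I$ we have
$$\beta\in E_{k+1}\iff rx\in\beta,\qquad r\beta\in E_{k+1}\iff r\in\beta .$$
By (3),
$$r\notin\beta\ \Rightarrow\ (\beta,\gamma)>0,\qquad rx\notin\beta\ \Rightarrow\ (\beta,\gamma)<0. \tag{4}$$

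Draw an arrow $\beta\to\beta'$ between members of $I$ when $r\beta\subsetneq\beta'$. There are no two consecutive arrows, since $\beta\to\beta'\to\beta''$ would give $\beta\subsetneq\beta''$. The head of an arrow contains both $r$ and $rx$.

We claim that $(\beta,\gamma)(\beta',\gamma)<0$ for every arrow $\beta\to\beta'$. Suppose not, and let $w\in\beta$.

- If $(\beta',\gamma)\gamma(w)\ge0$, then (3) gives $\beta'(w)\ge\beta'(rw)>0$.
- Otherwise $(\beta,\gamma)\gamma(w)\le0$. Then $\beta(rw)\ge\beta(w)>0$, so $w\in r\beta\subset\beta'$.

Thus $\beta\subset\beta'$, which is impossible for distinct members of an antichain. This proves the claim.

A path in the underlying graph between two vertices that are not heads has even length. By the claim, $(\cdot,\gamma)$ has the same sign at its two ends. By (4), no connected component contains both a root missing $r$ and a root missing $rx$. Let $J$ be the union of the components containing a root that misses $rx$. Then
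$$I'=(I\setminus J)\cup rJ\subset E_{k+1}.$$

Let $\beta\in I\setminus J$ and $\beta'\in J$. A strict inclusion between $\beta$ and $r\beta'$ would give an arrow between different components. If $\beta=r\beta'$, then $rx\in\beta'$. In that case $\beta'$ is also an isolated vertex, because an arrow at $\beta'$ would give a strict inclusion between $\beta$ and a member of $I$. This contradicts $\beta'\in J$. So $I'$ is an antichain of size $|I|$.

Finally, $\gamma\in E_{k+1}$. The four elements $1,x,y_k,y_{k+1}$ show that the wall of $\gamma$ crosses the wall of every $\beta\in I$. It therefore also crosses the wall of $r\beta$. So $I'\cup\{\gamma\}$ is an antichain of size $|I|+1$ in $E_{k+1}$. ∎

## References

[AB] P. Abramenko, K. S. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer, 2008.

[BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

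[BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local* I, II, Publ. Math. IHÉS 41 (1972) and 60 (1984).

[CL] P.-E. Caprace, J. Lécureux, *Combinatorial and group-theoretic compactifications of buildings*, Ann. Inst. Fourier 61 (2011), 619–672.

[Ch] C. Charignon, *Compactifications polygonales d'un immeuble affine*, arXiv:0903.0502.

[CH] X. Chen, H. Hu, *Boundedness of Lusztig's a-function for Coxeter groups of finite rank*, arXiv:2503.06432.

[CKS] C. Ciobotaru, L. Kramer, P. Schwer, *Polyhedral compactifications, I*, arXiv:2002.12422.

[GR] Y. Guivarc'h, B. Rémy, *Group-theoretic compactification of Bruhat–Tits buildings*, Ann. Sci. École Norm. Sup. 39 (2006).

[HSWW] T. Haettel, A.-S. Schilling, C. Walsh, A. Wienhard, *Horofunction compactifications of symmetric spaces*, arXiv:1705.05026.

[La] E. Landvogt, *A Compactification of the Bruhat–Tits Building*, Lecture Notes in Mathematics 1619, Springer, 1996.

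[Lu] G. Lusztig, *Cells in affine Weyl groups*, Adv. Stud. Pure Math. 6 (1985).

[NR] G. Niblo, L. Reeves, *Coxeter groups act on CAT(0) cube complexes*, J. Group Theory 6 (2003).

[RTW] B. Rémy, A. Thuillier, A. Werner, *Bruhat–Tits theory from Berkovich's point of view*, I, Ann. Sci. École Norm. Sup. 43 (2010); II, J. Inst. Math. Jussieu 11 (2012).

[RT] B. Rémy, B. Trojan, *Martin compactifications of affine buildings*, arXiv:2105.14807.

[Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979).

[We] A. Werner, *Compactifications of Bruhat–Tits buildings associated to linear representations*, arXiv:math/0609843.
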